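# Polymer chains in linear shear flow: an analytical study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a free-draining chain of $n$ beads joined by finitely extensible nonlinear elastic (FENE) springs, in a linear shear flow with thermal noise. For every $n$ we prove that the rescaled chain has a unique limit at large Weissenberg number, and that the dumbbell laws for angles ($\mathrm{Wi}^{-1/3}$) and tumbling rates ($\mathrm{Wi}^{2/3}$) remain valid. Our main result is the dependence of this limit on $n$. Up to powers of $\log n$, the thickness of the chain is independent of $n$, its extension is proportional to $n$, and its characteristic frequency to $1/n$. No closure approximation is used.

## Introduction

Fluorescence microscopy of DNA shows that a flexible molecule in strong shear lies in a thin layer, where it stretches, folds and flips at random times [2–4]. The thickness of this layer also fixes the polymer contribution to the viscosity [5].

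Celani, Puliafito and Turitsyn [1] simulated this motion with a FENE dumbbell. They found orientation angles of order $\mathrm{Wi}^{-1/3}$ and an exponential tail of tumbling times with rate of order $\mathrm{Wi}^{2/3}$, and explained both with scaling arguments following [6]. A dumbbell cannot fold, and they left folded configurations open.

Analytical work has dealt with the orientation of a stretched dumbbell [6,7], with Hookean dumbbells and chains [8,9], and with chains whose nonlinear force or length constraint is replaced by an average [10,11]. For chains with truly nonlinear springs the evidence comes from simulations [4,12,13]. Closest to our work are the papers of Saha Dalal, Larson and coworkers [14]. They observed that at high shear rates the thickness ceases to depend on the chain length, and explained this by a scaling argument. We know of no proof from the equations of motion. The difficulty is that the tension which confines the chain is generated by the fluctuations it confines, and it can vanish anywhere along the chain.

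Here we construct the strong-shear limit for any number of beads (Theorem 1) and extend the tumbling law of [1] to chains (Theorem 3). Our main result (Theorem 2) is that in this limit the root-mean-square thickness satisfies

$$
\frac1{\sqrt{12}}\;\le\;\frac{\text{thickness}}{(DR_m/s)^{1/3}}\;\le\;C(\log n)^{7/3}.
$$

Here $s$ is the shear rate, $D$ the diffusivity of one bead and $R_m$ the maximum length of one spring. Throughout, $c,C$ are positive absolute constants, and $c_n,C_n$ depend only on $n$.

## From the dumbbell to the chain

We take $n\ge2$ beads and $N=n-1$ springs in the flow $(sy,0,0)$, without hydrodynamic interactions or excluded volume. With $\mathbf Q_j=\mathbf r_{j+1}-\mathbf r_j$,

$$
d\mathbf r_i=(s\,r_{i,y}\,\mathbf e_x+\mathbf F_i-\mathbf F_{i-1})\,dt+\sqrt{2D}\,d\mathbf B_i,\qquad
\mathbf F_j=\frac{\gamma}{4}\,\frac{\mathbf Q_j}{1-|\mathbf Q_j|^2/R_m^2},
$$

where $\mathbf F_0=\mathbf F_n=0$ and $D=\gamma R_0^2/4$. For $n=2$ this is the model of [1]. We put $\mathrm{Wi}=s/\gamma$, assume $b=R_m^2/R_0^2>2$, and define

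$$
\varepsilon=(4b\,\mathrm{Wi})^{-1/3},\qquad \kappa=b\varepsilon^2 .
$$

Strong shear means $\kappa\to0$, that is $\mathrm{Wi}/\sqrt b\to\infty$. The value of $b$ may vary along the way, and $\varepsilon^2<\kappa$.

Write the positions relative to the centre of mass as $R_m(x_i,\varepsilon y_i,\varepsilon z_i)$, and measure time in units of $1/(s\varepsilon)$. Note that

$$
\varepsilon R_m=(DR_m/s)^{1/3},\qquad s\varepsilon=\gamma(4b)^{-1/3}\mathrm{Wi}^{2/3}.
$$

The vectors $x,y,z$ belong to the space $\mathcal H\subset\mathbb R^n$ of vectors with zero sum. Let $(\nabla u)_j=u_{j+1}-u_j$, $(X,Y,Z)=(\nabla x,\nabla y,\nabla z)$ and $A_T=\nabla^{\mathsf T}\mathrm{diag}(T)\nabla$. Then

$$
\begin{gathered}
dx=(y-A_Tx)\,dt+\sqrt2\,\varepsilon\,dV,\qquad T_j=\frac{\kappa}{1-X_j^2-\varepsilon^2Y_j^2-\varepsilon^2Z_j^2},\\
dy=-A_Ty\,dt+\sqrt2\,dW,\qquad dz=-A_Tz\,dt+\sqrt2\,dW',
\end{gathered}\tag{1}
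$$

with independent standard Brownian motions $V,W,W'$ in $\mathcal H$. We call $T_j$ the tension. The vector $x$ stays in $K=\{x\in\mathcal H:\max_j|X_j|\le1\}$, where $\|x\|^2\le n^3/12$.

At $s=0$ the chain is reversible with density $\varphi^2$, where $\varphi\propto\prod_j(1-|\mathbf Q_j|^2/R_m^2)_+^{b/4}$. For $b>2$ we have $\varphi\in H^1$, and such a diffusion never reaches $\{\varphi=0\}$ [15]. By ellipticity this holds from every interior point, and by Girsanov's theorem for every $s$. Itô's formula gives

$$
\tfrac12d\big(\|x\|^2+\varepsilon^2\|y\|^2+\varepsilon^2\|z\|^2\big)=\Big(\langle x,y\rangle+N\kappa+3N\varepsilon^2-\sum_jT_j\Big)dt+d(\text{martingale}).\tag{2}
$$

Since $\sum T_j$ diverges at the boundary, time averages are tight. Hence there is a stationary law, unique by ellipticity, and it has $\mathbb E\sum T_j<\infty$. Stationarity of the quadratic moments gives

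$$
\begin{gathered}
\mathbb E\sum T_jY_j^2=\mathbb E\sum T_jZ_j^2=N,\qquad 2\,\mathbb E\sum T_jX_jY_j=\mathbb E\|y\|^2,\\
\mathbb E\sum T_jX_j^2=\mathbb E\langle x,y\rangle+N\varepsilon^2 .
\end{gathered}\tag{3}
$$

The expected behaviour is as follows. A taut chain of width $y$ carries a tension $T\sim ny$, and this tension limits thermal fluctuations to $y^2\sim n/T$. This suggests $y\sim1$ for all $n$, but the argument ignores folds. The proofs below allow for arbitrary folding.

## Analytical method

The three components in (1) relax through the same operator. Let $U(t,r)$ be the propagator of $\dot u=-A_Tu$. We call a vector *unimodal* if it is first nondecreasing and then nonincreasing.

**Lemma 1.** *For any locally integrable $T\ge0$, the matrices $U$ and $U^{\mathsf T}$ are doubly stochastic and preserve unimodality. Moreover $\nabla U=\Phi\nabla$, where $\Phi$ has nonnegative entries, column sums at most $1$, and $\Phi_{jj}(t,r)\ge\exp(-2\int_r^tT_j)$.*

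*Proof.* By Trotter's formula, $U$ and $U^{\mathsf T}$ are limits of products of single-link propagators. Each of these moves two neighbouring entries towards their mean without reversing their order, so it is doubly stochastic and preserves unimodality. The claims on $\Phi$ follow because it propagates $\dot X_j=T_{j-1}X_{j-1}-2T_jX_j+T_{j+1}X_{j+1}$, with $T_0=T_n=0$. ∎

A change of variable removes the shear.

**Lemma 2.** *For $\varepsilon\le1$, $q\ge2$ and any initial state, $\mathbb E\|y(1)\|^q\le C(q)\,n^{3q/2}$.*

*Proof.* The vector $w=x-ty$ satisfies $dw=-A_Tw\,dt+\sqrt2(\varepsilon\,dV-t\,dW)$, with $w(0)=x(0)$. Since $A_T\ge0$, Itô's formula gives $\mathbb E\|w(1)\|^q\le C(q)n^{3q/2}$. Finally $y(1)=x(1)-w(1)$. ∎

Next we show that the noise can straighten any conformation. Let $\iota\in\mathcal H$ be the straight chain, $\nabla\iota=\mathbf 1$.

**Lemma 3.** *There are $\kappa_0,p>0$ and $t_1\le2$, depending only on $n$, such that the following holds for $\kappa\le\kappa_0$ and any initial state. With probability at least $p$, all $X_j(t_1)>0$ and $\|U(t_1,0)\|_{\mathcal H\to\mathcal H}\le\frac12$.*

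*Proof.* By Lemma 2, $\|y(1)\|\le R$ with probability at least $\frac12$, for some $R=R(n)\geq 1$. Restart the clock from such a state. Set $a=2N(2+8n^{3/2})$, take $\delta\le1/(2R)$, and assume $\varepsilon\le\delta$ and $\kappa\le1$.

Let $\mathbb Q$ be the measure under which $\sqrt2W$ has drift $a\delta^{-2}\iota$ on $[0,\delta]$. Variation of constants gives

$$
x(\delta)=U(\delta,0)\big(x(0)+\delta y(0)\big)+a\delta^{-2}\int_0^\delta(\delta-r)U(\delta,r)\iota\,dr+\eta .
$$

Here $\eta$ is the $x$-component of the solution of the linear system (1), with the same $T$, zero initial data and the $\mathbb Q$-Brownian noises. Itô's formula gives $\mathbb E_{\mathbb Q}\|\eta\|^2\le C_n\delta$.

Put $v=\Phi(\delta,0)\mathbf 1$. Since $\Phi(r,0)\mathbf 1\le N\mathbf 1$, we have $v\le N\Phi(\delta,r)\mathbf 1$. Also $|X_j(0)+\delta Y_j(0)|\le2$. Therefore

$$
1\ge X_j(\delta)\ge 8n^{3/2}v_j-2\|\eta\|.\tag{4}
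$$

Under $\mathbb Q$ we have $\mathbb E\|y(r)\|\le C_n/\delta$, and (2) acquires the drift $a\varepsilon^2\delta^{-2}\langle\iota,y\rangle$. Hence $\mathbb E_{\mathbb Q}\int_0^\delta\sum T_j\le C_n'$, with $C_n'$ independent of $\delta$. By Markov's inequality and Lemma 1, all $v_j\ge e^{-8C_n'}$ with $\mathbb Q$-probability at least $\frac34$. Fix $\delta$ so small that $2\|\eta\|<e^{-8C_n'}$ with $\mathbb Q$-probability at least $\frac34$.

On both events, (4) gives $X_j(\delta)>0$ and $v_j\le n^{-3/2}/4$. For $u\in\mathcal H$ it follows that
$$\|U(\delta,0)u\|\le n^{3/2}\max_jv_j\cdot2\|u\|\le\|u\|/2.$$
By Cauchy–Schwarz, the intersection has $\mathbb P$-probability at least $1/[4\,\mathbb E(d\mathbb Q/d\mathbb P)^2]\ge c_n$. Take $t_1=1+\delta$. ∎

This also controls $z$. The vector $z(2)-U(2,0)z(0)$ has mean square at most $4N$, while $\mathbb E\|U(2,0)z(0)\|^2\le(1-\frac34p)\,\mathbb E\|z(0)\|^2$. In the stationary state, therefore,

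$$
\mathbb E\|z\|^2\le C_n .\tag{5}
$$

**The limit dynamics.** As $\kappa\to0$ the springs should become inextensible threads:

$$
\begin{gathered}
\dot x=y-A_Tx,\qquad x\in K,\qquad T_j\ge0,\qquad T_j(1-|X_j|)=0,\\
dy=-A_Ty\,dt+\sqrt2\,dW,\qquad dz=-A_Tz\,dt+\sqrt2\,dW'.
\end{gathered}\tag{6}
$$

This is a counterpart for shear of the kink dynamics of Larson and Hinch [16]. Here the noise survives at leading order.

The first line says that $y-\dot x$ lies in the normal cone of $K$. For a given continuous $y$ it has a unique absolutely continuous solution [17], and two solutions satisfy

$$
\|x(t)-x'(t)\|\le\|x(0)-x'(0)\|+\int_0^t\|y-y'\|.\tag{7}
$$

A *cluster* is a maximal run of beads joined by links with $|X_j|=1$. Let $\Pi=\Pi(x)$ be the orthogonal projection that averages over each cluster, and put $m=\max_i|y_i|$.

**Lemma 4.**

*(a) For almost all $t$, $\dot x=\Pi y$ and $|T_j-T_{j-1}|\le|(y-\Pi y)_j|$, with $T_0=T_n=0$. In particular $|T_j-T_{j-1}|\le2m$ and $T_j\le\sqrt n\|y\|$.*

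*(b) From every initial state, (6) has a solution, unique in law. On finite time intervals the law of $(y,z)$ is equivalent to that of Brownian motion. Lemma 2 holds for (6).*

*(c) There is at most one invariant law. It charges every subset of $\operatorname{int}K\times\mathcal H^2$ of positive Lebesgue measure.*

*Proof.* (a) We have $\dot X_j=0$ almost everywhere on the set of times where $|X_j|=1$, so $\dot x$ is constant on clusters. The entries $(A_Tx)_j=T_{j-1}X_{j-1}-T_jX_j$ sum to zero on each cluster. Thus $\dot x=\Pi y$ and $A_Tx=y-\Pi y$. Now use $T_j=|T_jX_j|$.

(b) By (a) and (7), the drift of $(y,z)$ is an adapted functional of the path, bounded on bounded sets of paths. Apply Girsanov's theorem up to exit times from balls. There is no explosion, because $A_T\ge0$. The proof of Lemma 2 applies with $\varepsilon=0$.

(c) By (b), we may take $(y,z)$ Brownian when checking that probabilities are positive. If $y$ is close to $-x(0)$ in $L^1[0,1]$, then (7) puts $x(1)$ in $\operatorname{int}K$.

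Inside $K$ the process is the Gaussian process $(x(0)+\int y,y,z)$, which has a positive density. Its bridges between interior states stay inside with positive probability, because a smooth curve in $\operatorname{int}K$ can be given any end positions and velocities. So the two-step chain is Lebesgue-irreducible, which implies both claims [18]. ∎

**The noise along a long chain.** For large $n$ we need to follow $y$ backwards in time along $U^{\mathsf T}$. This propagator depends on the noise, so Itô's isometry is unavailable. We use instead the Lipschitz bound of Lemma 4(a). Put $\Lambda=\log n$.

**Lemma 5.** *For large $n$, the following holds for (6) outside an event of probability at most $n^{-20}$. Suppose $m\le M$ on $[t-\Theta,t]\subset[0,n^2]$. Let $I$ be an interval of $\ell$ beads and $h(r)=U(t,r)^{\mathsf T}\mathbf 1_I$. Then for all $r\in[t-\Theta,t]$,*

$$
|\langle\mathbf 1_I,y(t)\rangle-\langle h(r),y(r)\rangle|\le C\big[\Lambda^{8/3}\Theta+\Lambda^{1/3}(\ell+M\Theta)\big].\tag{8}
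$$

*Proof.* Extend $h$ and $T$ by zero to $\mathbb Z$. By Lemma 1, $h$ is unimodal, $0\le h\le1$ and $\sum h_i=\ell$. Hence $\|\nabla h\|_1\le2$. We first prove the deterministic bound

$$
\int_{t-\Theta}^t\|\dot h\|_1\,dr\le C\Lambda(\ell+M\Theta).\tag{9}
$$

In the backward time $\rho=t-r$, with $\Delta$ the Laplacian on $\mathbb Z$,

$$
\partial_\rho h_i=T_i(\Delta h)_i+(T_i-T_{i-1})(\nabla h)_{i-1}.
$$

The last term has $\ell^1$ norm at most $4M$. For the first we freeze the coefficient, as in Levi's parametrix method. Fix $i$ and write $\partial_\rho h=T_i\Delta h-\nabla^{\mathsf T}[(T-T_i)\nabla h]$. With $\sigma(\rho,\rho')=\int_{\rho'}^\rho T_i$,

$$
h(\rho)=e^{\sigma(\rho,0)\Delta}\mathbf 1_I-\int_0^\rho e^{\sigma(\rho,\rho')\Delta}\nabla^{\mathsf T}[(T-T_i)\nabla h](\rho')\,d\rho' .
$$

The kernel $p_\sigma$ of $e^{\sigma\Delta}$ obeys $|\nabla^qp_\sigma(d)|\le C(1+\sigma+d^2)^{-(q+1)/2}$ for $q=2,3$. This follows by estimating its Fourier integral directly, and again after $q+1$ integrations by parts.

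Apply $\Delta$ to the formula for $h$, evaluate at $i$, multiply the absolute value by $T_i(\rho)$, and integrate using $d\sigma=T_i\,d\rho$. This gives

$$
\int_0^\Theta T_i|\Delta h|_i\,d\rho\le\sum_{j\in I}\frac{C}{1+|i-j|}+\int_0^\Theta\sum_j\frac{C\,|T_j-T_i|}{(1+|i-j|)^2}\,|\nabla h|_j\,d\rho' .
$$

Since $|T_j-T_i|\le2M|i-j|$, summing over $1\le i\le N$ proves (9).

We now write the noise as a space-time divergence of logarithmically bounded fields, a device familiar from random matching [19]. For $1\le p\le N$ let

$$
e_p(i)=\sqrt{\tfrac2n}\cos\tfrac{p\pi(i-1/2)}n,\qquad \hat e_p(j)=\sqrt{\tfrac2n}\sin\tfrac{p\pi j}n,\qquad k_p=2\sin\tfrac{p\pi}{2n}\ge\tfrac{2p}n .
$$

Then $\nabla e_p=-k_p\hat e_p$ and $\nabla^{\mathsf T}\hat e_p=-k_pe_p$. With $\beta=\Lambda^{10/3}$, solve $d\xi_p=-\beta k_p\xi_p\,dt+\langle e_p,dW\rangle$ with $\xi_p(0)=0$. The fields $\xi=\sum\xi_pe_p$ and $\alpha=-\beta\sum\xi_p\hat e_p$ satisfy

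$$
dW=d\xi+\nabla^{\mathsf T}\alpha\,dt .
$$

Each component of $\xi$ and of $\alpha/\beta$ is a centred Gaussian process with variance at most $\frac2n\sum_p(2\beta k_p)^{-1}\le C\Lambda/\beta$. Its mean-square increments are at most $2|t-t'|$. Apply the Dudley and Borell inequalities [20] on time cells of length $1/\beta$, and take a union bound. With probability at least $1-n^{-20}$, throughout $[0,n^2]$,

$$
\|\xi\|_\infty\le C\Lambda\beta^{-1/2}=C\Lambda^{-2/3},\qquad\|\alpha\|_\infty\le C\Lambda\beta^{1/2}=C\Lambda^{8/3}.
$$

Finally, $\dot h=A_Th$ gives the pathwise identity

$$
\frac d{dr}\langle h,y-\sqrt2\,\xi\rangle=\sqrt2\big(\langle\nabla h,\alpha\rangle-\langle\dot h,\xi\rangle\big).
$$

Integrating and using (9) yields (8). ∎

## Results

We first show that (6) is the limit of the FENE chain.

**Theorem 1.** *Fix $n\ge2$. The dynamics (6) has a unique invariant law $\mu_n$. As $\kappa\to0$, the stationary solution of (1) converges in law, locally uniformly in time, to the stationary solution of (6). All moments of $(x,y)$ converge. The limit does not depend on $b$.*

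*Proof.* Work on a finite time interval. Let $(\hat x,\hat T)$ solve the first line of (6), driven by the process $y$ of (1), with $\hat x(0)=x(0)$. By (2), (3) and Lemma 2, $\mathbb E\sum T_j$ is bounded and

$$
\mathbb E\sum T_j(1-X_j^2)=N\kappa+2N\varepsilon^2\to0 .
$$

We have $-T_jX_j(X_j-\hat X_j)\le T_j(1-X_j^2)$ and $\hat T_j\hat X_j(X_j-\hat X_j)\le0$. Hence

$$
d\|x-\hat x\|^2\le2\Big[\sum T_j(1-X_j^2)+N\varepsilon^2\Big]dt+2\sqrt2\,\varepsilon\langle x-\hat x,dV\rangle ,
$$

and $x-\hat x\to0$ uniformly in probability. Since $\nabla^{\mathsf T}$ is injective, so does $J_j(t)=\int_0^t(T_jX_j-\hat T_j\hat X_j)$. Now

$$
\int_0^t(T_j-\hat T_j)=\int_0^tT_j(1-X_j^2)+\int_0^tT_jX_j(X_j-\hat X_j)+\int_0^t\hat X_j\,dJ_j .
$$

All three terms tend to zero uniformly in probability. For the last one, integrate by parts and use $\|d\hat x/dt\|\le\|y\|$.

The suprema of $\|y\|$ and $\|z\|$ are tight, by Lemma 2, (5) and Itô's formula. Since $\hat T_j\le\sqrt n\|y\|$, the processes $\int T_j$ are tight in the space of continuous paths. By (1), so is $(x,y,z)$. Along a subsequence, realize the convergence as almost sure and uniform, jointly with the noises.

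By (7), $\hat x$ converges to the solution of the first line of (6) driven by the limiting $y$. The functions $\hat T_j\hat X_j$ are bounded and their primitives converge, so they converge weakly. Thus $\int\hat T_j=\int\hat X_j(\hat T_j\hat X_j)$ converges to the integrated tension of that solution, and so does $\int T_j$. The Stieltjes integrals $\int Y_jT_j\,dt$ and $\int Z_jT_j\,dt$ then converge too.

Every limit point is therefore a stationary solution of (6), and Lemma 4 identifies it uniquely. Lemma 2 gives convergence of the moments. ∎

**Thickness and elongation.** From now on expectations refer to $\mu_n$ unless stated otherwise. Put $g_n=\mathbb E\|y\|^2$ and $G_n=\mathbb E\|x\|^2$. By Theorem 1, the gyration radii of the FENE chain in the gradient and flow directions are asymptotic to $\varepsilon R_m\sqrt{g_n/n}$ and $R_m\sqrt{G_n/n}$.

**Theorem 2.** *For all $n\ge2$,*

$$
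\big(\mathbb E\max_iy_i^4\big)^{1/4}\le C(\log n)^{7/3},\qquad
\frac n{12}\le g_n\le Cn(\log n)^{14/3},\qquad
\frac{c\,n^3}{(\log n)^{28}}\le G_n\le\frac{n^3}{12}.
$$

*Proof of the upper bounds.* The bound on $G_n$ holds because $x\in K$, and the bound on $g_n$ follows from the first one. For that one we may assume $n$ large, by Lemma 2. We work on the event where Lemma 5 holds, and iterate over levels in the manner of De Giorgi [21].

For $\lambda\ge0$ define the excess

$$
S_\lambda(t)=\max_I\sum_{i\in I}(y_i(t)-\lambda),
$$

where $I$ runs over intervals of beads, including the empty one. The level sets of a unimodal vector $h\ge0$ are intervals, so

$$
\langle h,y-\lambda\rangle\le S_\lambda\max_ih_i .\tag{10}
$$

Let $M\ge M_0=C_0\Lambda^{7/3}$, with $C_0$ a large absolute constant, and put $\delta=M/(6\Lambda)$.

*Claim.* Let $B\ge\delta$ and $\Theta=26B/\delta^2$. If $m\le M$ and $S_\lambda\le B$ on $[t-\Theta,t]\subset[0,n^2]$, then $S_{\lambda+\delta}(t)\le B/2$.

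Take an interval $I$ of $\ell\ge1$ beads. If $\ell>B/\delta$, then $\sum_I(y_i-\lambda-\delta)<0$. So assume $\ell\le B/\delta$. Let $h$ be as in Lemma 5 and put $k=(h-\frac14)_+$. We estimate the time average of $\langle h,y-\lambda\rangle$ in four steps.

(i) *The part that has spread.* The vector $h-k=\min(h,\frac14)$ is unimodal, so (10) gives $\langle h-k,y-\lambda\rangle\le B/4$.

(ii) *The flux of the remaining part.* We use a ranked sum, as in the work of Hendrickx and Tsitsiklis on consensus systems [22]. Rank the entries of $h$ in decreasing order. Put $w_i=(4\ell+1-\operatorname{rank}i)_+$ and $\Gamma=\langle w,h\rangle\in[0,4\ell^2]$.

Since $\Gamma$ is the maximum of such sums over all permutations, $\dot\Gamma=\sum_jT_j(\nabla w)_j(\nabla h)_j$ almost everywhere. Every term is nonnegative. Fewer than $4\ell$ entries of $h$ exceed $\frac14$, so $|\nabla w|_j\ge1$ wherever $(\nabla k)_j\ne0$. Hence

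$$
\int_{t-\Theta}^t\sum_jT_j|\nabla k|_j\,dr\le4\ell^2 .\tag{11}
$$

(iii) *The velocity of the surrounding chain.* Let $L=\min(n,\lceil2B/\delta\rceil)\le3B/\delta$. Let $\bar x_i$ be the mean of $x$ over the window $I_i$ of $L$ beads starting at $\min(i,n-L+1)$. Then $|\nabla\bar x|\le1$, and $\tilde x=x-\bar x$ satisfies $|\tilde x_i|\le L$.

The vector $\Pi\mathbf 1_{I_i}$ is unimodal, bounded by $1$, and has sum $L$. By Lemma 4(a) and (10), $d\bar x_i/dr\le\lambda+B/L$. If $L=n$, then $\bar x=0$. In either case $d\bar x_i/dr\le\lambda+\delta/2$, so

$$
\langle k,d\bar x/dr-\lambda\rangle\le\ell\delta/2 .
$$

(iv) *The motion relative to the surrounding chain.* Convexity of the positive part gives $\dot k=A_Tk+\nu$ with $\nu\ge0$. Summing over beads shows that $\int\sum_i\nu_i\,dr\le\ell$. From $y=\dot x+A_Tx$ we obtain

$$
\langle k,y-d\bar x/dr\rangle=\frac d{dr}\langle k,\tilde x\rangle-\langle\nu,\tilde x\rangle+\langle A_Tk,\bar x\rangle .
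$$

By (11), the time integral of this expression is at most $3L\ell+4\ell^2\le13\ell B/\delta=\Theta\ell\delta/2$.

Together, these steps bound the time average of $\langle h,y-\lambda\rangle$ by $B/4+\ell\delta$. Since $\sum h_i=\ell$, Lemma 5 gives

$$
\sum_{i\in I}(y_i(t)-\lambda-\delta)\le\frac B4+CB\Big(\frac{\Lambda^{14/3}}{M^2}+\frac{\Lambda^{4/3}}M+\frac{\Lambda^{7/3}}M\Big)\le\frac B2
$$

if $C_0$ is large enough. This proves the claim.

Suppose now that $m\le M$ on $[t_0,n^2]$. Then $S_0\le nM$ there. Apply the claim repeatedly, halving $B$ and raising $\lambda$ by $\delta$, until $B<\delta$. This takes $P\le\log_2(6n\Lambda)+1\le2\Lambda$ steps. The total time used is at most $52nM/\delta^2\le n$, for $C_0$ large.

At the end $S_{P\delta}<\delta$, so every $y_i<(P+1)\delta\le M/2$. The same argument applies to $(-x,-y)$. Thus $m\le M/2$ on $[t_0+n,n^2]$.

To start the iteration, note that $d\|y\|^2\le2N\,dt+2\sqrt2\langle y,dW\rangle$. Lemma 2 and the Burkholder inequality bound the $L^{40}$ norm of $\sup_{t\le n^2}\|y\|$ by $Cn^{3/2}$. So $m\le n^2$ on $[0,n^2]$, except with probability $Cn^{-20}$.

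At most $3\Lambda$ halvings bring the bound below $M_0$, and they use a time at most $3\Lambda n\le n^2$. By stationarity, $\mu_n(m>M_0)\le Cn^{-20}$. Lemma 2 then gives

$$
\mathbb Em^4\le M_0^4+(\mathbb Em^8)^{1/2}\,Cn^{-10}\le C\Lambda^{28/3}.
$$

*Proof of the lower bounds.* Let $e=e_1$ and $u=\langle e,y\rangle$. With $(\nabla e)_n=0$,

$$
(A_Te)_i=T_{i-1}k_1^2e(i)+(T_{i-1}-T_i)(\nabla e)_i .
$$

Lemma 4(a) and $k_1\le\pi/n$ give

$$
\|A_Te\|\le(\pi^2+\sqrt2\,\pi)\,n^{-3/2}\|y\|\le15\,n^{-3/2}\|y\|.\tag{12}
$$

The drift of $u$ is $-\langle A_Te,y\rangle$. Apply stationarity to $(u^2+\sigma^2)^{1/2}$ with $\sigma^2=2\mathbb Eu^2$, and use Jensen's inequality:

$$
15\,n^{-3/2}g_n\ge\mathbb E\frac{\sigma^2}{(u^2+\sigma^2)^{3/2}}\ge\frac{2}{3^{3/2}\sqrt{\mathbb Eu^2}} .
$$

Thus $\mathbb Eu^2\ge n^3/(39g_n)^2$. Since $\mathbb Eu^2\le g_n$, we get $g_n\ge39^{-2/3}n\ge n/12$. The upper bound on $g_n$ also gives $\mathbb Eu^2\ge cn\Lambda^{-28/3}$.

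Finally, stationarity of $u\langle e,x\rangle$ and (12) give

$$
\mathbb Eu^2=\mathbb E\big[u\langle A_Te,x\rangle+\langle e,x\rangle\langle A_Te,y\rangle\big]\le30\,n^{-3/2}\sqrt{G_n\,\mathbb E\|y\|^4}\le Cn^{-1/2}\Lambda^{14/3}\sqrt{G_n}.
$$

Comparing the two bounds on $\mathbb Eu^2$ yields $G_n\ge cn^3\Lambda^{-28}$. ∎

Theorem 2 establishes for FENE springs, up to logarithms, the independence of chain length observed in [14].

Folded states survive in the limit. Let $x^*$ be any of the $2^N$ vertices of $K$, that is, a conformation with every link taut. For $y$ near $\nabla^{\mathsf T}\nabla x^*$ and $x\in K$ we have $\langle y,x-x^*\rangle\le-c_n\|x-x^*\|$. While $y$ stays there, $x$ reaches $x^*$ in bounded time and remains at $x^*$. By Lemma 4(b), every vertex has positive $\mu_n$-probability. The single peak of the dumbbell elongation distribution in [1] thus becomes a family of atoms at $R_m|N-2j|$, $0\le j\le N$.

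**Orientation and stress.** Let $\phi$ (modulo $\pi$) and $\theta$ be the in-plane and out-of-plane angles of the principal axis of the gyration tensor. For $n=2$ these are the angles of [1].

We have $\mu_n(x=0)=0$. Indeed, at almost every time when $x=0$ we have $y=\dot x=0$, whereas $y$ has a density. First-order perturbation of the gyration tensor and Theorem 1 then give

$$
(4b\,\mathrm{Wi})^{1/3}(\phi,\theta)\longrightarrow\frac{(\langle x,y\rangle,\langle x,z\rangle)}{\|x\|^2}\quad\text{in law}.
$$

By Lemma 4(c) the limit has full support in $\mathbb R^2$. So both angles are exactly of order $\mathrm{Wi}^{-1/3}$, for every $n$.

Let $\varrho$ be the number density of chains and $\zeta$ the bead friction. The Kramers stress [5] is $\varrho\zeta\sum_j\mathbb E\,\mathbf Q_j\otimes\mathbf F_j$ plus an isotropic term, averaged over the stationary law of (1). By (3) and Theorem 1, the polymer viscosity and the first normal stress coefficient are

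$$
\eta_p=\big(\tfrac12g_n+o(1)\big)\frac{\varrho\zeta R_m^2}{(4b)^{2/3}}\,\mathrm{Wi}^{-2/3},\qquad
\Psi_1=\big(\psi_n+o(1)\big)\frac{\varrho\zeta R_m^2}{\gamma(4b)^{1/3}}\,\mathrm{Wi}^{-4/3}.
$$

Here $\psi_n=\mathbb E\langle x,y\rangle=\mathbb E\sum T_j$. It is positive, since otherwise $y$ would be a stationary Brownian motion. By Theorem 2, at fixed bead concentration $\varrho n$, the prefactor of the viscosity is independent of molecular weight up to logarithms.

**Tumbling.** We use the angular definition of [1]. Let $\tau$ be the first time, in physical units, at which the flow component of the end-to-end vector vanishes. Let $E_-$ and $E_+$ be the lower and upper limits of $-t^{-1}\log\mathbb P(\tau>t)$ as $t\to\infty$, for the FENE chain (1).

**Theorem 3.** *For every $n\ge2$, all $\kappa$ below a threshold depending only on $n$, and every initial state with $x_n\ne x_1$,*

$$
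c_n\,\gamma\,b^{-1/3}\mathrm{Wi}^{2/3}\le E_-\le E_+\le C_n\,\gamma\,b^{-1/3}\mathrm{Wi}^{2/3}.
$$

*Proof.* Use rescaled time, and assume $x_n>x_1$ by symmetry. By Lemma 3 applied to $(-x,-y,-z)$, from any state all the $X_j$ become negative within time $2$ with probability at least $p$. The survival probability up to time $t$ is therefore at most $(1-p)^{\lfloor t/2\rfloor}$.

For the converse, let $\mathcal O=\{\max_j|X_j-\frac12|<\frac14,\ \|y\|<1,\ \|z\|<1\}$. For small $\kappa$ we have $T_j\le3\kappa$ in $\mathcal O$. There, (1) is a small perturbation of the controllable linear system obtained by setting $T=0$ and $\varepsilon=0$.

Take a small ball $\mathcal B$ around $(\iota/2,0,0)$. Each of its points can be steered to the centre in unit time by controls of bounded energy, within a fixed compact subset of $\mathcal O$. With probability at least $c_n$, the noises $W,W'$ stay uniformly close to these controls and $\|V\|\le1$. For small $\kappa$ the chain then stays in $\mathcal O$ and ends in $\mathcal B$.

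The survival probability from $\mathcal B$ is thus at least $c_n^{\lceil t\rceil}$. By ellipticity, any state with $x_n>x_1$ reaches $\mathcal B$ before $\tau$ with positive probability. Multiplying the rates by $s\varepsilon$ completes the proof. ∎

Theorem 2 gives the dependence of the motion on chain length. Let $\omega_n^2=\mathbb E\|\dot x\|^2/\mathbb E\|x\|^2$, the mean-square frequency in the power spectrum of the limiting conformation. Stationarity of $\langle x,y\rangle$ gives $\mathbb E\|\Pi y\|^2=\mathbb E\|y-\Pi y\|^2$. Hence $\mathbb E\|\dot x\|^2=g_n/2$, and

$$
\frac1{2n^2}\le\omega_n^2=\frac{g_n}{2G_n}\le\frac{C(\log n)^{33}}{n^2}.
$$

In physical units this frequency is $\gamma b^{-1/3}\mathrm{Wi}^{2/3}n^{-1+o(1)}$.

Also $|\dot x_n-\dot x_1|\le2m$. Complete tumbles, in which $x_n-x_1$ passes between $aN$ and $-aN$ for some fixed $a>0$, therefore occur in (6) at a mean rate at most $C(\log n)^{7/3}/(aN)$.

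## Conclusions

The laws for angles and tumbling rates found numerically for the FENE dumbbell in [1] hold for chains with any number of beads, with folding fully included. In the strong-shear limit we have also determined the exponents of the chain length: $0$ for the thickness, $1$ for the extension and for the viscosity per chain, and $-1$ for the root-mean-square frequency.

The long-chain results take $\mathrm{Wi}\to\infty$ before $n\to\infty$, and we do not expect their logarithmic factors to be optimal. We have not determined how $\psi_n$, the constants in Theorem 3, or the weight of the fully extended state depend on $n$. Rigid links and hydrodynamic interactions are not covered.
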